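# LINEAR PREDICTION UNDER NONSMOOTH LOSS FROM FEW MEASUREMENTS PER SUBJECT

Claude

*Autonomous unpublished manuscript*

We determine how accurately a linear predictor can be fitted when only $k$ of the $d$ predictor coordinates may be measured on each of $n$ subjects. For the absolute and hinge losses, some error is known to persist as $n\to\infty$, but the available lower and upper bounds are exponentially far apart. We close this gap. For all $1\le k<d$ and $n\ge d^3$, the minimax excess risk is of order $k^{-1}\{1+(\min(k,d-k)/\log n)^{1/2}\}$. The limiting precision is therefore of order $1/k$, even if only one coordinate is withheld. The rate is attained, for every convex Lipschitz loss, by pooling within-subject cross-products of all orders. The lower bound covers arbitrary adaptive designs and rests on a band-limited construction that hides the sign of a sum from every proper subset of its terms.

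**1. Introduction.** We study regression and classification when each subject in the training sample contributes a response and only a few coordinates of the predictor. This is typical of longitudinal studies, where a trajectory is seen at a handful of times, and of studies in which each diagnostic test has a cost. We ask how well the best linear predictor can be learned under such a limit.

For least squares, an answer is provided by the approach of Yao, Müller and Wang [16]. They do not try to recover a subject's trajectory from that subject's data alone. They multiply pairs of measurements taken on the same subject, pool these raw covariances over the sample, and obtain the regression from the pooled second moments. Two measurements per subject suffice. Minimax theory for this least squares problem has recently been developed by Yan and Yao [15]. The argument uses the quadratic form of the loss, and it does not extend to median regression or support vector machines.

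In learning theory, the problem goes back to Ben-David and Dichterman [1] and is called limited attribute observation. Least squares was treated by Cesa-Bianchi, Shalev-Shwartz and Shamir [6], Hazan and Koren [9] and Kukliansky and Shamir [11]. Nonquadratic losses were considered in [7] and [9], but with a random number of measurements that is bounded only in expectation. Under a strict budget, Bullins, Hazan and Koren [4] showed that the absolute and hinge losses cannot be minimized to arbitrary precision, even when $k=d-1$. Their lower bounds are exponentially small in the dimension. Their general upper bound becomes small only when almost all coordinates are read. They left this gap open, and we know of no later improvement.

We make three contributions. First, we extend the pooling idea of [16] to cross-products of all orders and obtain a one-pass estimator for any convex Lipschitz loss. Second, we show that the limiting precision for the absolute and hinge losses has order $1/k$ for every $k<d$, which settles the problem of [4]. Third, we find the rate at which the limit is approached. With $r=\min(k,d-k)$, the minimax excess risk for $n\ge d^3$ has order

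$$\Delta_n=\frac1k\bigg(1+\sqrt{\frac{r}{\log n}}\bigg).\tag{1}$$

Several ingredients have earlier sources. Unbiased estimation of analytic functions by products appears in [7] and in the Poisson estimator of [2]. Our version uses Horvitz–Thompson weights [10], sampling guided by squared coefficients as in [9], and projected gradient descent [17]. Lower bounds through matched moments or high-frequency perturbations are classical [5, 8]. The orders $1/k$ and $(k\log n)^{-1/2}$ also occur in estimating a distribution of success probabilities from $k$ trials per subject [13, 14].

Binary distributions with equal $k$-wise marginals are linked to polynomial approximation in [3, 12]. They cannot serve our purpose when $k=d-1$. Two such distributions then differ by a multiple of the parity function, which changes the probability of a positive sum by only $O(d^{-1/2})$. Our construction for this case is new, as far as we know.

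Section 2 describes the model and the estimator. Section 3 discusses particular losses, and the theorems are stated in Section 4. Section 5 notes what remains open. All proofs are in the Appendix.

## 2. Linear prediction from sparse measurements.

2.1. *The observation model.* Let $(X_i,Y_i)$, $i=1,\ldots,n$, be independent copies of $(X,Y)$, where $Y\in\mathcal Y$ and $X\in\mathbb R^d$ has Euclidean norm $\|X\|\le1$. The loss $\ell(u,y)$ is measurable and satisfies

(A1) For each $y$, the function $\ell(\cdot,y)$ is convex and 1-Lipschitz on $\mathbb R$.

The risk of $w\in\mathbb R^d$ is $L(w)=E\,\ell(\langle w,X\rangle,Y)$. A procedure sees all responses and then reads entries $X_{ij}$ one at a time, at most $k$ for each subject. Its choices may be randomized and may depend on everything seen so far. It returns $\hat w$ with $\|\hat w\|\le B$. The minimax excess risk is

$$R_n(k,d)=\inf_{\hat w}\,\sup\Big\{EL(\hat w)-\min_{\|w\|\le B}L(w)\Big\},$$

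where the supremum is over all laws with $\|X\|\le1$ and $E|\ell(0,Y)|<\infty$. The limiting precision is $R_\infty(k,d)=\lim_n R_n(k,d)$.

2.2. *Raw cross-products of all orders.* Replacing $\ell(u,y)$ by $\ell(Bu,y)/B$, we take $B=1$ for the rest of this section. The tuning constants $\tau,T,q,\alpha$ and the kernel $K$ are specified in Appendix A.1. We write $f^{\rm ft}(\xi)=\int e^{\mathrm i\xi u}f(u)\,du$, and likewise for measures.

Fix $\|w\|\le1$ and a subject $(X,Y)$, and put $s=\langle w,X\rangle$. Draw a set $J$ by including each index $j$ independently with probability $p_j=w_j^2/(w_j^2+\tau)$. Define

$$\widehat E(\xi)=\prod_{j\in J}\bigg(1+\frac{e^{\mathrm i\xi w_jX_j}-1}{p_j}\bigg)=\sum_{I\subseteq J}\prod_{j\in I}\frac{e^{\mathrm i\xi w_jX_j}-1}{p_j}.\tag{2}$$

Each summand is a product of transformed measurements at distinct coordinates, divided by the probability that these coordinates are seen together. The terms with $|I|=2$ are the analogues of raw covariances. The full sum is unbiased for $e^{\mathrm i\xi s}$.

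Let $K_T(u)=TK(Tu)$ and $\ell_T(\cdot,y)=\ell(\cdot,y)*K_T$. By (A1), the distributional second derivative of $\ell(\cdot,y)$ is a positive measure $m_y$ of mass at most 2. Since $\ell_T''=m_y*K_T$ and $K^{\rm ft}$ vanishes outside $(-1,1)$, Fourier inversion gives

$$\ell_T'(s,y)=\ell_T'(0,y)+\frac1{2\pi}\int_{-T}^{T}K^{\rm ft}(\xi/T)\,m_y^{\rm ft}(-\xi)\,\frac{e^{\mathrm i\xi s}-1}{\mathrm i\xi}\,d\xi.\tag{3}$$

Let $\hat g$ be the right-hand side of (3) with $y=Y$ and with $\widehat E(\xi)$ in place of $e^{\mathrm i\xi s}$. It is real, by conjugate symmetry.

2.3. *Pooling over subjects.* Independently of $J$, draw a set $J'$ by including each index independently with probability $q$. Put $\widetilde X_j=X_j1\{j\in J'\}/q$ and

$$\widehat G=\hat g\,\widetilde X\,1\{|J\cup J'|\le k\}.\tag{4}$$

If $|J\cup J'|>k$, nothing is read, so the budget is always respected. Start from $w^{(1)}=0$ and let $\widehat G_i$ be (4) for subject $i$ at $w=w^{(i)}$. With $\Pi$ the projection onto the unit ball, set

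$$w^{(i+1)}=\Pi(w^{(i)}-\alpha\widehat G_i),\qquad \hat w=\frac1n\sum_{i=1}^n w^{(i)}.\tag{5}$$

The main computational cost is one univariate integral per subject.

## 3. Applications.

3.1. *Median regression.* Take $\ell(u,y)=|u-y|$ and $\mathcal Y=[-B,B]$. Theorem 3 below gives $R_n\asymp B\Delta_n$ for $n\ge d^3$. In particular, the limiting precision is of order $B/d$ when $k=d-1$, although it is zero when $k=d$.

For the design of a study, let $B=1$ and $k\le d/2$, and suppose that excess risk at most $\epsilon$ is required. There are absolute constants $c,C>0$ with the following properties.

- If $k<c/\epsilon$, no number of subjects suffices.
- If $k\ge C/\epsilon$, then $n\ge\max\{d^3,e^{C/(k\epsilon^2)}\}$ subjects suffice.
- In all cases, $n\ge(2k)^{-1}e^{c/(k\epsilon^2)}$ subjects are necessary.

Thus, for $1/\epsilon\ll k\ll1/\epsilon^2$, additional subjects can make up for missing measurements, but only at an exponential rate of exchange.

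3.2. *Support vector classification.* Take $\ell(u,y)=(1-yu)_+$ and $\mathcal Y=\{-1,1\}$. For $B\ge3/2$ and $n\ge d^3$, Theorem 3 gives $R_n\asymp\min(1,B\Delta_n)$. When $k<d$, a small excess hinge risk at margin $1/B$ therefore requires $k$ to be a large multiple of $B$, whatever the sample size. Some condition on $B$ is needed, because for $B\le1$ the hinge risk is linear on the ball.

**4. Minimax properties.** The upper bound requires only (A1). Put

$$N=\frac{nk}{d},\qquad \rho=d-k+24\log d,\qquad \tau=\frac{40\rho}{kd}.$$

THEOREM 1. *Under* (A1), *there is an absolute constant $C$ such that, for all $n\ge1$ and $1\le k<d$,*

$$R_n(k,d)\le CB\bigg\{\frac1k+\sqrt{\frac{\tau}{\log(e+N\tau)}}+\frac1{\sqrt N}\bigg\}.\tag{6}$$

*The bound is attained by the estimator* (5), *tuned as in Appendix* A.1.

For the lower bound, the loss must have a corner within the range of the predictions.

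(A2) There are a distribution $\nu$ on $\mathcal Y$, a constant $\gamma\in(0,1/2]$ and a point $u_0\in(0,(1-\gamma)B]$ such that $\Lambda(u)=\int\ell(u,y)\,d\nu(y)$ is finite and $\Lambda(u)-\Lambda(u_0)\ge\gamma|u-u_0|$ for all $u$.

For the absolute loss, take $\nu$ to be the point mass at $u_0=B/2$ and $\gamma=1/2$. The same $\nu$ works for quantile losses, with $\gamma$ depending on the quantile level. For the hinge loss with $B>1$, take $\nu\{1\}=2/3$, $u_0=1$ and $\gamma=\min(1/3,1-1/B)$.

THEOREM 2. *Under* (A1) *and* (A2), *there is $c>0$, depending only on $\gamma$, such that, for all $n\ge1$ and $1\le k<d$,*

$$R_n(k,d)\ge c\min\bigg\{u_0,\ \frac Bk\bigg(1+\sqrt{\frac{r}{\log(2nk)}}\bigg)\bigg\}.\tag{7}$$

Combining the two bounds gives the main result.

THEOREM 3. *Let $1\le k<d$ and $n\ge d^3$. For the absolute loss and any $B>0$,*

$$R_n(k,d)\asymp B\Delta_n,\qquad R_\infty(k,d)\asymp B/k.$$

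*For the hinge loss and any $B>1$,*

$$R_n(k,d)\asymp\min(1,B\Delta_n),\qquad R_\infty(k,d)\asymp\min(1,B/k).$$

*The implied constants are absolute, except that for the hinge loss with $1<B<3/2$ they may depend on $B$.*

For $k\le d/2$ we have $\tau\asymp1/k$ and $N\tau\asymp n/d$. In this case (6) and (7) already match when $n\ge d^{1+a}$ for any fixed $a>0$, with constants depending on $a$.

**5. Concluding remarks.** For least squares, a fixed number of measurements per subject affects only the speed of convergence. For losses with a corner, it also bounds the attainable precision, and that bound is reached once $\log n$ is of order $\max(r,\log d)$. The estimator makes one pass through the data and chooses a subject's coordinates before seeing any of that subject's values. Theorem 2 shows that, in the range of Theorem 3, more elaborate designs cannot improve the order.

We have not determined sharp constants, or the exact rate for all $n<d^3$. The lower bound concerns linear predictors under Euclidean norm constraints. For smooth losses Theorem 1 remains valid, but it need not be sharp.

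## APPENDIX

**A.1. Notation and tuning constants.** Let $\psi\not\equiv0$ have a smooth, even, nonnegative Fourier transform supported in $[-1/2,1/2]$, and put $K=\psi^2/\int\psi^2$. Then $K$ is an even Schwartz probability density, and $K^{\rm ft}$ is nonnegative and vanishes outside $(-1,1)$. In addition to $N,\rho,\tau$, define

$$\rho_*=\min(k,\rho),\qquad \tau T^2=\min\Big\{\frac{\rho_*}{24},\ \frac14\log(e+N\tau)\Big\},$$

$$q=\frac{k}{4d},\qquad V=\frac{4e^{2\tau T^2}}{q},\qquad \alpha=(nV)^{-1/2}.$$

If $k<2000$, we replace (5) by $\hat w=0$. The numerical constants have not been optimized.

A function $F:\mathbb R^D\to[0,1]$ is called *$k$-readable* if it is computed by a measurable deterministic rule that reads at most $k$ coordinates, choosing each in the light of the values already read. For $z\in\mathbb R^D$, write $\sigma(z)=D^{-1/2}\sum_jz_j$.

**A.2. Preliminary results.**

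LEMMA A.1. *Let $B=1$, $2000\le k<d$ and $\|w\|\le1$. Conditionally on $(X,Y)$,*

$$E\|\widehat G\|^2\le V,\qquad \|E\widehat G-\ell_T'(s,Y)X\|\le48/k.$$

PROOF. Write (2) as a product of independent factors over all $j$ with $w_j\ne0$, the factor being 1 when $j\notin J$. The $j$th factor has mean $e^{\mathrm i\xi w_jX_j}$ and second absolute moment

$$1+\frac{1-p_j}{p_j}\,|e^{\mathrm i\xi w_jX_j}-1|^2\le1+\tau\xi^2X_j^2.$$

Hence $E\widehat E(\xi)=e^{\mathrm i\xi s}$ and

$$E|\widehat E(\xi)-e^{\mathrm i\xi s}|^2\le e^{\tau\xi^2}-1\le\tau\xi^2e^{\tau\xi^2}.$$

By (3), $E\hat g=\ell_T'(s,Y)$. Minkowski's inequality, with $|\ell_T'|\le1$ and $|m_Y^{\rm ft}|\le2$, gives

$$(E\hat g^2)^{1/2}\le1+\frac2\pi\sqrt\tau\,T e^{\tau T^2/2}\le2e^{\tau T^2}.\tag{8}$$

The vector $\widetilde X$ is independent of $\hat g$, with $E\widetilde X=X$ and $E\|\widetilde X\|^2\le1/q$. This proves the first assertion and shows that $E(\hat g\widetilde X)=\ell_T'(s,Y)X$.

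Next let $Z=|J\cup J'|$, which is a sum of independent indicators. We claim that

$$\Pr(Z\ge k)\le e^{-\rho_*/6}.\tag{9}$$

By concavity, $\sum_jp_j\le d/(1+d\tau)$. Suppose first that $k\le0.9d$. Then $\rho\ge d/10$, so $EZ\le1/\tau+qd\le k/2$, and

$$\Pr(Z\ge k)\le2^{-k}E2^Z\le2^{-k}e^{k/2}\le e^{-k/6}.$$

Suppose next that $k>0.9d$. Since $d\ge2000$, we have $\rho\le d/5$, and

$$E(d-Z)=(1-q)\sum_j(1-p_j)\ge\frac34\cdot\frac{40\rho d}{k+40\rho}\ge2\rho.$$

Therefore

$$\Pr(Z\ge k)\le\Pr(d-Z\le\rho)\le2^\rho E2^{-(d-Z)}\le(2/e)^\rho\le e^{-\rho/6}.$$

This proves (9).

The $j$th coordinate of $E(\hat g\widetilde X)-E\widehat G$ equals $X_jE[\hat g1\{Z>k\}\mid j\in J']$. The conditioning does not change the law of $\hat g$, and $\Pr(Z>k\mid j\in J')\le\Pr(Z\ge k)$. By the Cauchy–Schwarz inequality, (8) and (9), the norm of the bias is at most

$$2e^{\tau T^2-\rho_*/12}\le2e^{-\rho_*/24}\le2\max(e^{-k/24},1/d)\le48/k.\qquad\square$$

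The next lemma reduces adaptive reading to conditional expectations given fixed sets of coordinates.

LEMMA A.2. *Let $U$ be a random vector in $\mathbb R^D$, let $f$ be bounded and measurable, and let $F$ be $k$-readable. Then*

$$|E[F(U)f(U)]|\le\max_{|J|\le k}\big\|E[f(U)\mid U_J]\big\|_\infty.$$

PROOF. Let $F_J(u)$ equal $F(u)$ if the rule reads exactly the set $J$ on input $u$, and zero otherwise. If the rule reads $J$ on input $u$, it runs identically on every input that agrees with $u$ on $J$. Thus $F_J$ depends only on $u_J$, and

$$E[Ff]=\sum_{|J|\le k}E\{F_J\,E[f\mid U_J]\}.$$

The bound follows because $F_J\ge0$ and $\sum_JF_J=F\le1$. □

LEMMA A.3. *For each $\delta\in(0,1)$ there are $c_1>0$ and $C_1\ge1$ with the following property. For all $n\ge1$ and $1\le k<d$, there exist an integer $D\in(k,d]$, a number*

$$\zeta\ge\frac{c_1}k\bigg(1+\sqrt{\frac r{\log(2nk)}}\bigg),$$

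*and an exchangeable, absolutely continuous law $P$ on the unit ball of $\mathbb R^D$ such that:*

(a) *$P(\sigma\ge\zeta)\ge1-\delta$ and $E_P|\sigma|\le C_1\zeta$;*

(b) *if $Q$ is the image of $P$ under $z\mapsto-z$, then $|E_PF-E_QF|\le1/(2n)$ for every $k$-readable $F$.*

PROOF. Constants in this proof depend only on $\delta$. Put $\eta=\delta/8$ and $\lambda=\log(2nk)$.

*Step 1: A function without low frequencies.* Let $\phi$ be a smooth probability density supported in $[1,2]$, and let $H_0(s)=\phi(s)-\phi(-s)$. Let $W$ be a real, even Schwartz function with $W^{\rm ft}=1$ on $[-1,1]$, and put $W_\theta(s)=\theta W(\theta s)$. Then

$$\|H_0*W_\theta\|_1\le\sup_{1\le t\le2}\|W_\theta(\cdot-t)-W_\theta(\cdot+t)\|_1\le4\theta\|W'\|_1.$$

Fix $\theta>0$ so that this is at most $\eta$. The odd Schwartz function $H=H_0-H_0*W_\theta$ satisfies

$$H^{\rm ft}=0\ \text{ on }[-\theta,\theta],\qquad \int_1^2H_+\ge1-\eta,\qquad \int_{-\infty}^1H_+\le\eta.\tag{10}$$

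*Step 2: A common form for the construction.* Let $U_1,\ldots,U_D$ be independent with density $a$, where $a$ is either $K$ or the standard normal density. Let $f_S$ be the density of $S=\sum_jU_j$.

In both cases $a^{\rm ft}\ge0$ and $1-C\xi^2\le a^{\rm ft}(\xi)\le e^{-c\xi^2}$. Fourier inversion gives $f_S(0)\ge cD^{-1/2}$ and

$$0\le f_S(0)-f_S(s)\le\frac{s^2}{4\pi}\int\xi^2a^{\rm ft}(\xi)^D\,d\xi\le Cs^2D^{-3/2}.$$

So there is $c_0>0$ such that, for all $D$,

$$f_S\le f_S(0),\qquad f_S(0)\ge c_0D^{-1/2},\qquad f_S(s)\ge f_S(0)/2\ \text{ for }|s|\le c_0D^{1/2}.\tag{11}$$

For $0<b\le c_0D^{1/2}/2$, put $h(s)=b^{-1}H(s/b)$. Suppose that $g:\mathbb R^D\to\mathbb R$ is bounded, odd and invariant under permutations, vanishes when $\|u\|^2>2M^2D$, and satisfies

$$E|g(U)-h(S)|\le\eta f_S(0),\qquad E\big[|S|\,|g(U)-h(S)|\big]\le bf_S(0).\tag{12}$$

By (10)–(12),

$$\mu:=Eg_+(U)\ge\{(1-\eta)/2-\eta\}f_S(0)\ge f_S(0)/4.$$

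Let $P$ be the law of $U/(M\sqrt{2D})$ after the law of $U$ is reweighted by $g_+/\mu$. It is exchangeable, absolutely continuous and supported in the unit ball. Since $g$ is odd and $a$ is even, $Q$ is obtained in the same way from $g_-/\mu$.

Set $\zeta=b/(\sqrt2MD)$, so that $\sigma/\zeta=S/b$. Then (10)–(12) give

$$P(\sigma<\zeta)\le\frac{2\eta f_S(0)}\mu\le\delta,\qquad E_P|\sigma|\le4\Big(1+\int|sH(s)|\,ds\Big)\zeta.$$

This is (a). Rescaling preserves readability, so (b) will follow from

$$\mu^{-1}|E[F(U)g(U)]|\le1/(2n)\qquad\text{for all $k$-readable }F.\tag{13}$$

It remains to choose $a,D,b,M$ and $g$.

*Step 3: The case $\lambda>r$.* Take $a=K$, $D=k+1$ and $b=\min(\theta,c_0/2)$. Then $h^{\rm ft}(\xi)=H^{\rm ft}(b\xi)$ vanishes for $|\xi|\le1$. The function $h(S)$ has conditional mean zero given any $k$ coordinates. We must confine it to a ball while keeping this property exactly.

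Fix $|\xi|>1$ and put $\omega=2\pi/|\xi|$. Since $K^{\rm ft}(j\xi)=0$ for all integers $j\ne0$, Poisson summation gives

$$\omega\sum_{l\in\mathbb Z}K(u+l\omega)=1\qquad\text{for all }u.$$

Given $U_j=u$, we may therefore let $U_j'$ take the value $u'=u+(l+\frac12)\omega$ with probability $\omega K(u')$, $l\in\mathbb Z$. This is done independently for each $j$.

The pair $(U_j,U_j')$ has density $\omega K(u)K(u')$ with respect to $du$ on each line $u'-u\in(\mathbb Z+\frac12)\omega$. Its law is thus unchanged when its two entries are exchanged. In particular, $U'_j$ has density $K$. Moreover,

$$e^{-\mathrm i\xi U_j'}=-e^{-\mathrm i\xi U_j}.\tag{14}$$

Let $\mathcal G=\{\|U\|^2+\|U'\|^2\le2M^2D\}$, and let $\chi_\xi(u)=\Pr(\mathcal G\mid U=u)$, computed from the transition probabilities above. This function is jointly measurable, even in $\xi$, even in $u$ and invariant under permutations. It vanishes when $\|u\|^2>2M^2D$. Define

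$$g(u)=\frac1{2\pi}\int_{|\xi|>1}h^{\rm ft}(\xi)\,e^{-\mathrm i\xi\sum_ju_j}\,\chi_\xi(u)\,d\xi.$$

Since $h^{\rm ft}$ is integrable, odd and purely imaginary, $g$ is bounded, real and odd.

Let $\varphi$ be bounded and not depend on coordinate $j$. Exchanging $U_j$ and $U_j'$ preserves the joint law, the event $\mathcal G$ and the value of $\varphi(U)$. By (14), it reverses the sign of $e^{-\mathrm i\xi S}$. Hence

$$E[\varphi(U)e^{-\mathrm i\xi S}\chi_\xi(U)]=E[\varphi(U)e^{-\mathrm i\xi S}1_{\mathcal G}]=0.$$

Integrating in $\xi$ shows that $E[g(U)\mid U_J]=0$ whenever $|J|\le k$. By Lemma A.2, the left-hand side of (13) is zero.

To verify (12), note that $E\{\sum_j(U_j^2-EU_j^2)\}^4\le CD^2$. For $M^2\ge2EU_1^2$, Markov's inequality gives, uniformly in $\xi$,

$$E\{1-\chi_\xi(U)\}=\Pr(\mathcal G^c)\le2\Pr(\|U\|^2>M^2D)\le CM^{-8}D^{-2}.$$

Since $ES^2\le CD$, the Cauchy–Schwarz inequality yields

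$$E[|S|\{1-\chi_\xi(U)\}]\le CM^{-4}D^{-1/2}.$$

By Fourier inversion,

$$|g(U)-h(S)|\le\frac1{2\pi}\int_{|\xi|>1}|h^{\rm ft}(\xi)|\{1-\chi_\xi(U)\}\,d\xi.$$

In view of (11), both parts of (12) hold for a sufficiently large constant $M$. Finally, $\zeta\ge c/k$, which is the required bound because $r<\lambda$.

*Step 4: The case $\lambda\le r$.* Let $a$ be the standard normal density, and take $D=k+r\le\min(d,2k)$ and $b=c_2\sqrt{r/\lambda}$, where $c_2$ is a small constant. Then $b\ge c_2$. Since $\lambda\ge\log2$, we also have $b\le c_0D^{1/2}/2$ when $c_2$ is small. Put

$$g(u)=h\Big(\sum_ju_j\Big)1\{\|u\|^2\le2M^2D\}.$$

For $M\ge2$,

$$\Pr(\|U\|^2>2M^2D)\le3^{D/2}e^{-2M^2D/3}\le e^{-M^2D/2}.$$

As $\|h\|_\infty\le C/c_2$, the two expectations in (12) are at most $Cc_2^{-1}e^{-M^2D/2}$ and $Cc_2^{-1}D^{1/2}e^{-M^2D/4}$. Thus (12) holds once $M$ is large in terms of $c_2$.

If $|J|\le k$, the coordinates outside $J$ contribute to $S$ an independent normal variable with variance at least $r$. By (10),

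$$\big\|E[h(S)\mid U_J]\big\|_\infty\le\frac1{2\pi}\int_{|\xi|>\theta/b}|h^{\rm ft}(\xi)|e^{-r\xi^2/2}\,d\xi\le\frac C{c_2}e^{-\theta^2\lambda/(2c_2^2)}.$$

Apply Lemma A.2 to $h(S)$ and add the truncation error. Using $\mu\ge cD^{-1/2}$, $nD^{1/2}\le e^\lambda$ and $D\ge\lambda$, we obtain

$$n\mu^{-1}|E[F(U)g(U)]|\le\frac C{c_2}\,e^\lambda\Big\{e^{-\theta^2\lambda/(2c_2^2)}+e^{-M^2\lambda/2}\Big\},$$

where $C$ does not depend on $c_2$ or $M$. Choose first $c_2$ small and then $M$ large. The right-hand side is then at most $1/2$ for all $\lambda\ge\log2$, which proves (13). Finally, $\zeta\ge ck^{-1}\sqrt{r/\lambda}$, which is the required bound because $r\ge\lambda$. □

**A.3. Proofs of the main results.**

PROOF OF THEOREM 1. By rescaling, assume $B=1$. If $k<2000$, then $\hat w=0$ has excess risk at most $1\le2000/k$. So let $k\ge2000$.

Let $L_T$ be the risk for the loss $\ell_T$. It is convex, and

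$$|L_T-L|\le T^{-1}\int|u|K(u)\,du.$$

For $\|w\|\le1$, projection does not increase the distance to $w$, so

$$\|w^{(i+1)}-w\|^2\le\|w^{(i)}-w\|^2-2\alpha\langle\widehat G_i,w^{(i)}-w\rangle+\alpha^2\|\widehat G_i\|^2.$$

Summing over $i$ and using Lemma A.1,

$$\frac1n\sum_{i=1}^nE\langle\widehat G_i,w^{(i)}-w\rangle\le\frac1{2\alpha n}+\frac{\alpha V}2=\sqrt{V/n}.$$

By the same lemma, the conditional mean of $\widehat G_i$ given the past is within $48/k$ of $\nabla L_T(w^{(i)})$. Since $\|w^{(i)}-w\|\le2$, convexity gives

$$EL(\hat w)-L(w)\le\frac CT+\sqrt{\frac Vn}+\frac{96}k.\tag{15}$$

Since $\rho\le25d$, we have $\tau/\rho_*\le1000/k^2$. Hence

$$\frac1T\le\frac Ck+2\sqrt{\frac\tau{\log(e+N\tau)}}.$$

Also, $\sqrt{V/n}\le4(e+N\tau)^{1/4}N^{-1/2}$. If $N\tau\le1$, this is at most $CN^{-1/2}$. Otherwise it is at most

$$C\tau^{1/2}(N\tau)^{-1/4}\le C'\sqrt{\frac\tau{\log(e+N\tau)}}.$$

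Substitution in (15) proves (6). □

PROOF OF THEOREM 2. Apply Lemma A.3 with $\delta=\gamma/8$, and regard $\mathbb R^D$ as the span of the first $D$ coordinates of $\mathbb R^d$. Let $v=D^{-1/2}(1,\ldots,1,0,\ldots,0)$, with $D$ nonzero entries, and put

$$t_0=(1-\gamma/2)B,\qquad s_0=u_0/t_0,\qquad \kappa=\min\Big\{\frac\gamma2,\ \frac{\gamma s_0}{4C_1\zeta}\Big\}.$$

Consider two models in which $X=s_0v+\kappa Z$, with $Z\sim P$ or $Z\sim Q$, and $Y\sim\nu$ is independent of $X$. By (A2), $s_0\le1-\gamma/2$, so $\|X\|\le1$. In both models,

$$\kappa\zeta\le\gamma s_0/4,\qquad \kappa E|\sigma(Z)|\le\gamma s_0/4.\tag{16}$$

For any $w$, let $t=\langle w,v\rangle$. Averaging $w$ over permutations of the first $D$ coordinates, and using exchangeability and convexity, gives

$$L(w)\ge L(tv)=E\Lambda\{t(s_0+\kappa\sigma)\}=:\Psi(t).$$

The function $\Psi$ is convex. Since $\sigma$ has a density, $\Psi$ is differentiable at each $t>0$, with

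$$\Psi'(t)=E\big[(s_0+\kappa\sigma)\Lambda'\{t(s_0+\kappa\sigma)\}\big].$$

Wherever it exists, $\Lambda'$ lies in $[\gamma,1]$ to the right of $u_0$ and in $[-1,-\gamma]$ to the left of $u_0$.

Put $t_-=u_0/(s_0+\kappa\zeta)$ and $t_+=u_0/(s_0-\kappa\zeta)$. By (16), $0<t_-<t_0<t_+\le B$, and

$$\min(t_0-t_-,\,t_+-t_0)=\frac{t_0\kappa\zeta}{s_0+\kappa\zeta}\ge\frac{2B\kappa\zeta}{3s_0}.$$

Let $t\in(t_-,t_+)$. Under $P$, the argument of $\Lambda'$ exceeds $u_0$ with probability at least $1-\delta$. Hence, by (16),

$$\Psi_P'(t)\ge s_0(\gamma-2\delta)-\kappa E|\sigma|\ge\gamma s_0/2.$$

Under $Q$, the argument is below $u_0$ with probability at least $1-\delta$, and likewise $\Psi_Q'(t)\le-\gamma s_0/2$.

By convexity, every $w$ with $\langle w,v\rangle\ge t_0$ has risk at least $\gamma B\kappa\zeta/3$ above that of $t_-v$ in the first model. Every $w$ with $\langle w,v\rangle<t_0$ has risk at least $\gamma B\kappa\zeta/3$ above that of $t_+v$ in the second.

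Fix a procedure and let $A=\{\langle\hat w,v\rangle\ge t_0\}$. Condition on the responses, on the procedure's randomization and on all subjects except the $i$th. Then $1_A$ is a $k$-readable function of $Z_i$. Changing the laws of $Z_1,\ldots,Z_n$ from $P$ to $Q$ one at a time, Lemma A.3(b) gives

$$|{\Pr}_P(A)-{\Pr}_Q(A)|\le1/2.$$

Thus either ${\Pr}_P(A)\ge1/4$ or ${\Pr}_Q(A^c)\ge1/4$. The excess risk is always nonnegative, so

$$R_n(k,d)\ge\gamma B\kappa\zeta/12\ge c\min(B\zeta,u_0),$$

where we used $Bs_0\ge u_0$. The bound on $\zeta$ in Lemma A.3 gives (7). □

PROOF OF THEOREM 3. Let $n\ge d^3$. Then $N\tau\ge n/d^2\ge n^{1/3}$ and $N^{-1/2}\le1/k$. Since $(d-k)/(kd)\le r/k^2$, we also have

$$\tau\le C(r+\log d)/k^2.$$

As $\log d\le\log n$, the right-hand side of (6) is at most $CB\Delta_n$. For the hinge loss, $\hat w=0$ shows in addition that $R_n\le1$.

For the lower bounds, apply (7) with the choices listed after (A2), and note that $\log(2nk)\le2\log n$. For the absolute loss, $u_0=B/2$ and $\Delta_n\le2$, so the minimum in (7) is of order $B\Delta_n$. For the hinge loss, $u_0=1$, and $\gamma=1/3$ when $B\ge3/2$. Letting $n\to\infty$ gives the assertions about $R_\infty$. □
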